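\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{enumerate,amsmath,amsthm,amssymb,hyperref}

\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cY{\mathcal{Y}}
\def\fQ{\mathfrak{Q}}
\def\fa{\mathfrak{a}}
\def\sD{\mathsf{D}}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\la{\langle}
\def\ra{\rangle}
\def\hc{\mathrm{h.c.}}
\def\GP{\mathrm{GP}}
\def\Vext{V_{\mathrm{ext}}}
\def\hext{h_{\mathrm{ext}}}
\def\Htr{H_N^{\mathrm{trap}}}
\def\Nren{\cN_{\mathrm{ren}}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
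\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The First Correction to the Gross-Pitaevskii Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground state of $N$ trapped bosons in the Gross-Pitaevskii regime and its evolution after the trap is removed or changed. We prove that the one-particle reduced density equals $|\ph_t\ra\la\ph_t|+N^{-1}\Gamma_t+o(N^{-1})$ in trace norm, and we compute $\Gamma_t$. It depends on the interaction only through the scattering length. One part of $\Gamma_t$ is the depletion predicted by time-dependent Bogoliubov theory; this answers a question of Brennecke and Kroschinsky. The other part is the displacement of the condensate caused by its own excitations. It solves the equation proposed by Castin and Dum, which is the time-dependent and inhomogeneous form of the Lee-Huang-Yang correction.
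\end{abstract}

\section{Introduction and Main Result}\label{sec:intro}

Gross-Pitaevskii theory replaces the Schr\"odinger equation of a dilute Bose gas by a single nonlinear equation for the condensate. The purpose of this paper is to derive the leading correction to this description. We consider $N$ bosons in $\bR^3$, prepared in a normalized ground state $\psi_N\in L^2_s(\bR^{3N})$ of
\[ \Htr=\sum_{j=1}^N\big(-\Delta_{x_j}+\Vext(x_j)\big)+\sum_{i<j}V_N(x_i-x_j),\qquad V_N=N^2V(N\cdot). \]
At time zero the trap is replaced by a potential $U$. The state becomes $\psi_{N,t}=e^{-itH_N}\psi_N$, where $H_N$ is defined like $\Htr$ with $U$ in place of $\Vext$. We assume that
\begin{equation}\label{eq:ass}
\begin{split}
&0\le V\in L^3(\bR^3)\text{ is radial and compactly supported},\\
&0\le \Vext,U\in C^\infty(\bR^3)\text{ have bounded derivatives of every order}\ge2,\\
&\Vext(x)\ge c|x|^2-C\text{ for some }c,C>0.
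\end{split}
\end{equation}
The main example is a harmonic trap that is switched off, $U=0$.

Let $\fa$ be the scattering length of $V$ and set $g=8\pi\fa$. Let $\ph_\GP$ be the positive normalized minimizer of $\int(|\nabla\ph|^2+\Vext|\ph|^2+\frac g2|\ph|^4)$, and $e_\GP$ the minimum. With $\hext=-\Delta+\Vext$, it satisfies $(\hext+g\ph_\GP^2)\ph_\GP=\mu\ph_\GP$ for some $\mu>0$. The ground state energy $E_N$ is $Ne_\GP+o(N)$, and $\psi_N$ condenses into $\ph_\GP$ \cite{LSY,LS}. The optimal rate was found in \cite{NNRT} for small $\fa$ and in \cite{BSS1} in general. Under conditions that are implied by \eqref{eq:ass}, Theorem 1.1 of \cite{BSS1} states that
\begin{equation}\label{eq:BSS}
\Htr\ge Ne_\GP+C^{-1}\sum_{j=1}^N\big(1-|\ph_\GP\ra\la\ph_\GP|_j\big)-C .
\end{equation}
This is the only many-body result that we quote without proof. Bogoliubov's prediction for the excitation spectrum was established in \cite{BBCS} on the torus and in \cite{NT,BSS2} for traps.

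For $t\ne0$ the condensate follows the Gross-Pitaevskii equation
\begin{equation}\label{eq:GP}
i\partial_t\ph_t=h_t\ph_t,\qquad h_t=-\Delta+U+g|\ph_t|^2,\qquad \ph_0=\ph_\GP .
\end{equation}
We write $p_t=|\ph_t\ra\la\ph_t|$ and $q_t=1-p_t$, and we denote by $\gamma^{(1)}_{N,t}$ the one-particle reduced density of $\psi_{N,t}$, with trace one. For $U=0$, the convergence $\gamma^{(1)}_{N,t}\to p_t$ is due to Erd\H os, Schlein and Yau \cite{ESY}. Rates were obtained in \cite{P,BDS}. The optimal bound $\tr q_t\gamma^{(1)}_{N,t}=O(N^{-1})$ was proved in \cite{BS}, and by a shorter argument in \cite{BK}. A quasi-free approximation of the wave function, with norm error $O(N^{-1/8})$, was constructed in \cite{COS}.

These results do not determine $\gamma^{(1)}_{N,t}$ to order $N^{-1}$, for two reasons. First, a norm approximation does not control the unbounded number of excitations. Brennecke and Kroschinsky \cite[Remark 5]{BK} therefore asked whether the depletion $\tr q_t\gamma^{(1)}_{N,t}$ is given by the quasi-free evolution. Recently, Chueng, Zhu and Wang \cite{CZW} propagated a third energy moment for smooth $V$ and suitably prepared initial data. For such data this bounds the third moment of the number of excitations and strengthens the approximation of \cite{COS}.

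The second reason is more serious. The known bounds on the depletion only give $q_t\gamma^{(1)}_{N,t}p_t=O(N^{-1/2})$. This block is expected to be of order $N^{-1}$, and it contributes to the density profile as much as the depletion does. It describes the force that the excitations exert on the condensate, which no quadratic Hamiltonian contains. An equation for it was derived formally by Castin and Dum \cite{CD}. Rigorous expansions of reduced densities are known in the mean-field regime \cite{BPPS,BPS,NN}. In the Gross-Pitaevskii regime they are known for equilibrium states on the torus \cite{BLN}, where this block vanishes by translation invariance. To our knowledge it has not been computed for a trapped gas in this regime, even at $t=0$.

We now introduce the limiting objects. Linearizing \eqref{eq:GP} in the directions orthogonal to $\ph_t$ gives the real-linear equation
\begin{equation}\label{eq:lin}
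i\partial_tv=\cL_tv,\qquad \cL_tv=h_tv+gq_t\big(|\ph_t|^2v+\ph_t^2\bar v\big).
\end{equation}
On $q_0L^2(\bR^3)$ consider the positive operators
\[ L_-=\hext+g\ph_\GP^2-\mu,\qquad L_+=L_-+2gq_0\ph_\GP^2q_0,\qquad E=\big(L_-^{1/2}L_+L_-^{1/2}\big)^{1/2}. \]
Choose a real orthonormal basis with $E\vartheta_j=\eps_j\vartheta_j$, and set $s_j=\eps_j^{-1/2}L_-^{1/2}\vartheta_j$ and $s_j'=\eps_j^{1/2}L_-^{-1/2}\vartheta_j$. Let $y_j(t)$ and $z_j(t)$ solve \eqref{eq:lin} with initial data $s_j$ and $is_j'$. The density matrix and the pair function of the evolved Bogoliubov ground state are
\begin{equation}\label{eq:gamma}
\gamma_t=\frac14\sum_j|y_j+iz_j\ra\la y_j+iz_j|,\qquad \alpha_t=\frac14\sum_j\big(y_j\otimes y_j+z_j\otimes z_j\big).
\end{equation}
The series are understood as sesquilinear and bilinear forms on $L^2(\bR^3)$, respectively.

The pair function is singular on the diagonal. To extract its regular part, fix a smooth radial $0\le\zeta\le1$ with $\zeta=1$ for $|x|\le1$ and $\zeta=0$ for $|x|\ge2$. Set $\zeta_r=\zeta(\cdot/r)$ and
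\begin{equation}\label{eq:reg}
u_r=-\Delta\frac{1-\zeta_r}{4\pi|x|},\qquad (\alpha_t^{\rm reg}\bar\ph_t)(x)=\lim_{r\to0}\int dy\,u_r(x-y)\alpha_t(x,y)\bar\ph_t(y).
\end{equation}
The function $u_r$ is supported in $r\le|x|\le2r$, with $\int u_r=1$ and $\int u_r/|x|=0$. Thus \eqref{eq:reg} is a smeared version of the pseudopotential of Huang and Yang \cite{HY}. With $\rho_t(x)=\gamma_t(x,x)$ and $\Phi_t=g|\ph_t|^2\ph_t$, the force on the condensate is
\begin{equation}\label{eq:F}
F_t=g\,\alpha_t^{\rm reg}\bar\ph_t+2g\rho_t\ph_t-(1+\tr\gamma_t)\Phi_t-\gamma_t\Phi_t-\alpha_t\bar\Phi_t ,
\end{equation}
where $\alpha_t$ acts as an integral operator in the last term. Finally, $\chi_t\perp\ph_t$ is the solution of
\begin{equation}\label{eq:CD}
i\partial_t\chi_t=\cL_t\chi_t+q_tF_t,\qquad \chi_0=-L_+^{-1}q_0F_0 .
\end{equation}
By this we mean that, for every solution $v_t\perp\ph_t$ of \eqref{eq:lin} in the Schwartz space $\cS$,
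\begin{equation}\label{eq:weak}
\Im\la v_t,\chi_t\ra=\Im\la v_0,\chi_0\ra-\int_0^tds\,\Re\la v_s,F_s\ra .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass} and let $t\in\bR$. Then $\gamma_t$ is trace class, $\alpha_t\in L^2(\bR^6)$, the limit in \eqref{eq:reg} exists in $\cS'(\bR^3)$, and $\chi_t\in L^2(\bR^3)$. With
\[ \Gamma_t=\gamma_t-(\tr\gamma_t)\,p_t+|\chi_t\ra\la\ph_t|+|\ph_t\ra\la\chi_t| , \]
we have
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\tr\Big|N\big(\gamma^{(1)}_{N,t}-|\ph_t\ra\la\ph_t|\big)-\Gamma_t\Big|=0 .
\end{equation}
In particular,
\begin{equation}\label{eq:depl}
\lim_{N\to\infty}N\big(1-\la\ph_t,\gamma^{(1)}_{N,t}\ph_t\ra\big)=\frac14\sum_j\|y_j(t)+iz_j(t)\|^2 .
\end{equation}
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}[1)]
\item Formula \eqref{eq:depl} answers the question of \cite{BK} affirmatively. The initial state is the true ground state, with no further preparation, and $\fa$ need not be small.
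\item For every bounded one-body observable $A$, the expectation of $\sum_jA_j$ equals $N\la\ph_t,A\ph_t\ra+\tr A\Gamma_t+o(1)$. Both terms depend on $V$ only through $\fa$. At $t=0$ this gives the first correction to the density profile of the trapped ground state.
\item Equations \eqref{eq:F} and \eqref{eq:CD} are those of \cite{CD}. For a homogeneous gas, \eqref{eq:F} formally yields the Lee-Huang-Yang correction to the chemical potential.
\item The two-particle density has a similar expansion. Insert \eqref{eq:fields} below into its definition. By Proposition \ref{prop:apriori}, the blocks with three or four excitations are $O(N^{-3/2})$ in trace norm. With the exchange operator $\mathrm{Ex}$, the others give the trace norm limit
\[\begin{split} N\big(\gamma^{(2)}_{N,t}-p_t\otimes p_t\big)\to\;&\Gamma_t\otimes p_t+p_t\otimes\Gamma_t+(\gamma_t\otimes p_t+p_t\otimes\gamma_t)\,\mathrm{Ex}\\&+|\alpha_t\ra\la\ph_t\otimes\ph_t|+|\ph_t\otimes\ph_t\ra\la\alpha_t| .\end{split}\]
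\item We do not obtain a rate in \eqref{eq:main}, nor uniformity in $t$. Hard cores and traps that grow faster than quadratically are not covered.
\end{enumerate}

Section \ref{sec:outline} describes the strategy and deduces Theorem \ref{thm:main} from three propositions. These are proved in Sections \ref{sec:ren} to \ref{sec:limit}. The appendices collect facts on the one-body equations, on time-dependent quadratic forms and on the scattering kernel.

\section{Outline of Strategy and Proof of Theorem \ref{thm:main}}\label{sec:outline}

We fix a compact interval $I\ni0$ and take $N$ large. Constants $C$ may depend on $I$, but not on $N$, on $t\in I$, or on the radius $r$. Dependence on $r$ is indicated by writing $C_r$. We often drop the index $t$, and $\la\,\cdot\,\ra$ denotes the expectation in $\psi_{N,t}$. We set $m=\Vext-U$, and we write $\Sigma^s$, $s\in\bR$, for the scale of spaces with norms $\|\hext^{s/2}v\|$.

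We split the annihilation operators on the bosonic Fock space as
\begin{equation}\label{eq:fields}
a_x=\sqrt N\ph(x)a_0+c_x,\qquad a_0=N^{-1/2}a(\ph),\qquad c(v)=a(qv)=\int dx\,\bar v(x)c_x .
\end{equation}
The only nonzero commutators are $[a_0,a_0^*]=N^{-1}$ and $[c_x,c_y^*]=q(x,y)$. The number of excitations is $\cN=d\Gamma(q)$, and $a_0^*a_0=1-\cN/N$ on $L^2_s(\bR^{3N})$. For a kernel $\kappa$ we write $\kappa_x=\kappa(x,\cdot)$ and $P^*(\kappa)=\int dxdy\,\kappa(x,y)c_x^*c_y^*$, with adjoint $P(\kappa)$. Define
\[ \gamma_{N,t}(x,y)=\la c_y^*c_x\ra,\qquad\alpha_{N,t}(x,y)=\la a_0^{*2}c_xc_y\ra,\qquad\chi_{N,t}(x)=\sqrt N\la a_0^*c_x\ra . \]
Then
\begin{equation}\label{eq:blocks}
N\big(\gamma^{(1)}_{N,t}-p\big)=\gamma_{N,t}-(\tr\gamma_{N,t})\,p+|\chi_{N,t}\ra\la\ph|+|\ph\ra\la\chi_{N,t}| .
\end{equation}

Let $f$ solve $-2\Delta f+Vf=0$ with $f\to1$ at infinity. Set $f_N=f(N\cdot)$, $w_N=1-f_N$, $\omega=Nw_N$ and $W_N=NV_Nf_N$. For a small $r_0>0$ let
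\[ k(x,y)=(\omega\zeta_{r_0})(x-y)\ph(x)\ph(y),\qquad d\nu=\tfrac12NV_N(x-y)\,dxdy . \]
We work with the renormalized fields
\begin{equation}\label{eq:bZ}
\begin{split}
b_x&=c_x+c^*(k_x)a_0^2,\\
Z_{xy}&=N^{-1/2}a_xa_y-N^{1/2}f_N(x-y)\ph(x)\ph(y)a_0^2\\
&=N^{-1/2}c_xc_y+\big(\ph(x)c_y+\ph(y)c_x\big)a_0+N^{-1/2}k(x,y)a_0^2 ,
\end{split}
\end{equation}
where $(x,y)$ always lies in the support of $\nu$. We set
\begin{gather*}
\cK=\int dx\,\nabla b_x^*\cdot\nabla b_x,\qquad\cV=\int d\nu\,Z_{xy}^*Z_{xy},\qquad\cY=d\Gamma(q\Vext q),\\
\Nren=\cN+1+P^*(k)a_0^2+a_0^{*2}P(k),\qquad\|\psi\|_*^2=\la\psi,(\cK+\cV+\cY+\cN+1)\psi\ra .
\end{gather*}
The norm $\|\cdot\|_*$ depends on $t$. It is defined on the form domain $\fQ$ of $\Htr$. Up to minor changes, $b_x$ and $\Nren$ are taken from \cite{BK}, which builds on \cite{Br}. Completing the square in the interaction is an idea from \cite{BFS,NNRT}.

Next we pass to a moving frame. Let $M=m+\lambda$ with a large constant $\lambda$, and let
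\begin{gather*}
\mu_t=\la\ph,i\dot\ph\ra,\qquad\mathsf x_t=|qi\dot\ph\ra\la\ph|+|\ph\ra\la qi\dot\ph|+\mu_tp,\\
\eta=-i\dot k-(M(x)+M(y))k,\qquad\cQ=\tfrac12P^*(\eta)a_0^2+\hc
\end{gather*}
With $e_U=\la\ph,(-\Delta+U)\ph\ra+\frac g2\|\ph\|_4^4$ we define
\begin{equation}\label{eq:X}
X_t=d\Gamma(\mathsf x_t-qMq)+\cQ+N(e_U-\mu_t)-\lambda,\qquad\cH=H_N-X_t .
\end{equation}
This is similar to the Gronwall functional of \cite{BK}, with one important difference. The term $d\Gamma(qmq)$ keeps the original trap acting on the excitations. This provides compactness, and it makes the ground state a regular initial datum for $\cH$.

\begin{prop}\label{prop:apriori}
For $r_0$ small and $\lambda$ large, we have $\|\psi\|_*^2\le\la\psi,\cH\psi\ra\le C\|\psi\|_*^2$ on $\fQ$. The group $e^{-i(t-s)H_N}$ preserves $\fQ$, and it is bounded, uniformly in $N$, from the norm $\|\cdot\|_*$ at time $s$ to that at time $t$. Moreover,
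\begin{equation}\label{eq:apriori}
\|\psi_{N,t}\|_*+\|\cH\psi_{N,t}\|_*+\|(\cN+1)^{3/2}\psi_{N,t}\|\le C .
\end{equation}
\end{prop}

The proof uses two time derivatives of $\cH$ and a theorem of Kisy\'nski \cite{Ki}. That theorem was applied to the same end in \cite{CZW}, there to the generator obtained after quadratic and cubic conjugations. Here all operators are polynomials in the fields.

Our main new tool is an identity for the singular interaction terms (Lemma \ref{lm:contact}). It replaces them by terms with the smooth potential $gu_r$, up to a commutator with $\cH$ and an error of order $r^{1/4}$. This error is additive, although the terms themselves can be as large as $\sqrt N$. The identity leads to the following two results.

\begin{prop}\label{prop:cov}
For every $t$, we have $\gamma_{N,t}\to\gamma_t$ in trace norm and $\alpha_{N,t}\to\alpha_t$ in $L^2(\bR^6)$.
\end{prop}

\begin{prop}\label{prop:source}
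The limit in \eqref{eq:reg} exists in $\cS'$. For small $r>0$ and $N\ge C/r$, there are $\wt\chi_{N,t},d_{N,t}\in q_tL^2(\bR^3)$ and distributions $S_{N,t}=q_tS_{N,t}$ such that $\chi_{N,t}=\wt\chi_{N,t}+d_{N,t}$ and
\begin{equation}\label{eq:chiN}
i\partial_t\wt\chi_{N}=\cL_t\wt\chi_{N}+gq\big(|\ph|^2d_N+\ph^2\bar d_N\big)+S_N .
\end{equation}
They have the following properties.
\begin{enumerate}[a)]
\item $\|d_{N,t}\|\le Cr^{1/2}$, and $\wt\chi_{N,0}$ does not depend on $U$. If $U=\Vext$, then $\wt\chi_{N,t}=e^{-i\mu t}\wt\chi_{N,0}$.
\item The map $t\mapsto e^{-itm}S_{N,t}\in\Sigma^{-7/4}$ is bounded and Lipschitz, with constant $C_r$.
\item If $v:I\to\cS$ is smooth and $v_t\perp\ph_t$, then $\limsup_{N}|\la v_t,S_{N,t}-F_t\ra|\le Cr^{1/4}$ for all $t\in I$, where $C$ depends on $v$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:blocks} and Proposition \ref{prop:cov}, it remains to show that $\chi_{N,t}\to\chi_t$ in $L^2$. We use the one-body facts of Appendix \ref{app:one}.

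\emph{Time zero.} Apply Proposition \ref{prop:source} with $U=\Vext$, and call the resulting source $S'_N$. By a),
\[ L_+\Re\wt\chi_{N,0}+iL_-\Im\wt\chi_{N,0}=-S'_{N,0}+O_{L^2}(r^{1/2}). \]
By b), $\wt\chi_{N,0}$ is therefore the sum of a function bounded by $C_r$ in $\Sigma^{1/4}$ and a function bounded by $Cr^{1/2}$ in $L^2$. The distribution $F_0$ is real, and $L_\pm^{-1}$ preserve $q_0\cS$. Using c), and letting first $N\to\infty$ and then $r\to0$, we get $\chi_{N,0}\to\chi_0$ in $\cS'$.

\emph{Compactness.} Return to the given $U$. Write $\cL_t=\hext-m+K_t$, where $K_t$ is bounded on every $\Sigma^s$. By \eqref{eq:chiN}, the function $\xi=\wt\chi_N+\hext^{-1}S_N$ satisfies
\[ (i\partial_t-\cL_t)\xi=\hext^{-1}(i\partial_t+m)S_N+\hext^{-1}[\hext,m]\hext^{-1}S_N-K_t\hext^{-1}S_N+O_{L^2}(r^{1/2}). \]
By b), both $S_N$ and $(i\partial_t+m)S_N=e^{itm}i\partial_t(e^{-itm}S_N)$ are bounded by $C_r$ in $\Sigma^{-7/4}$. The commutator $[\hext,m]$ maps $\Sigma^{1/4}$ to $\Sigma^{-7/4}$. Hence the first three terms on the right are bounded by $C_r$ in $\Sigma^{1/4}$. By Duhamel's formula and the previous step, $\chi_{N,t}$ lies within $L^2$-distance $Cr^{1/2}$ of a ball of radius $C_r$ in $\Sigma^{1/4}$. Such balls are compact in $L^2$, and $r$ is arbitrary. So $(\chi_{N,t})_N$ is precompact in $L^2$.

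\emph{The limit.} Let $v_t\perp\ph_t$ be a Schwartz solution of \eqref{eq:lin}. Then \eqref{eq:chiN} gives
\[ \Im\la v_t,\chi_{N,t}\ra=\Im\la v_0,\chi_{N,0}\ra-\int_0^tds\,\Re\la v_s,S_{N,s}\ra+O(r^{1/2}). \]
Let $N\to\infty$, using b), c) and dominated convergence, and then let $r\to0$. Every limit point of $\chi_{N,t}$ is orthogonal to $\ph_t$ and satisfies \eqref{eq:weak}. Since $v_t\in q_t\cS$ is arbitrary, it equals $\chi_t$.
\end{proof}

\section{Renormalized Hamiltonian and Proof of Prop.\ \ref{prop:apriori}}\label{sec:ren}

We first set up a power counting for error terms. The objects below depend on $N$ and $t$, and possibly on parameters such as $r$ or a test function. Bounds are uniform in all of these.

Consider a number, a function on $\bR^3$, a kernel on $\bR^6$, or an operator on $L^2(\bR^3)$. We call it a \emph{coefficient} if each of its time derivatives, multiplied by any polynomial in the space variables, is bounded. The norms meant here are the absolute value, the $L^2$-norms, and the operator norm, respectively. A function or kernel coefficient is \emph{strong} if these bounds also hold in $L^\infty$ or in $L^\infty_xL^2_y$, respectively. An operator coefficient $\sigma$ is \emph{singular} if $N^{-1/2}\sigma$ is a kernel coefficient. By Lemma \ref{lm:ker}, $k$ and $\eta$ are strong and $\nabla_1k$ is singular.

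For coefficients $e$ (function), $\kappa$ (kernel) and $\tau$ (operator), we assign degrees as follows, where $\sharp$ indicates an optional adjoint:
\[ \begin{array}{c|c|c|c} N^{-1/2}&\text{number coefficients},\ a_0^\sharp&c^\sharp(e)&P^\sharp(\kappa),\ d\Gamma(q\tau q),\ \cN\\\hline -1&0&1&2\end{array} \]
Let $\cO^s$ be the set of finite sums of products of these factors with total degree at most $s$. We also need two classes of fields.
\begin{itemize}
\item In $\cO^s_x$, each product contains exactly one further factor. It is $e(x)$ (degree 0), $c^\sharp(\kappa_x)$ (degree 1), or $N^{-1/2}c^*(\sigma_x)$ with $\sigma$ singular (degree 0).
\item In $\cO^s_{xy}$, each product contains a factor $\ell_x$ and, further to the right, a factor $\ell'_y$ or $c_y$ (degree 1). Here $\ell_x,\ell'_x$ are of the form $e(x)$ or $c^\sharp(\kappa_x)$ with strong coefficients. The roles of $x$ and $y$ may be exchanged, and a factor $w_N(x-y)$ is allowed.
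\end{itemize}
Fields in $\cO^s_x$ are measured in $L^2(dx)$, and fields in $\cO_{xy}^s$ in $L^2(d\nu)$. All operators act on vectors whose total particle number differs from $N$ by a bounded amount. In identities, the symbol of a class stands for one of its elements.

We use the derivations
\[ \delta=\partial_t+i[X_t,\cdot\,],\qquad\delta_x=\delta-iM(x),\qquad\delta_{xy}=\delta-iM(x)-iM(y). \]
For fixed $N$, the operator $X_t+d\Gamma(m)$ is bounded on $L^2_s(\bR^{3N})$ and on $\fQ$, and it is smooth in $t$. The phases $e^{itd\Gamma(m)}$ preserve $\fQ$. Conjugating with them replaces $\nabla$ by $\nabla+it\nabla m$ and multiplies coefficients by phases. Hence the propagator $\cU_t$ of $X_t$, with $\cU_0=1$, preserves $\fQ$. For the forms $\cR$ considered below, $\cU_t^*\cR\,\cU_t$ is differentiable as a form on $\fQ$, with derivative $\cU_t^*(\delta\cR)\cU_t$.

\begin{lemma}\label{lm:calc}
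\begin{enumerate}[a)]
\item If $O$ belongs to $\cO^s$, $\cO^s_x$ or $\cO^s_{xy}$, then $\|(\cN+1)^\beta O\psi\|\le C\|(\cN+1)^{\beta+s/2}\psi\|$ for every $\beta\in\bR$.
\item $[\cO^s,\cO^{s'}]\subset\cO^{s+s'-2}$ and $[\cY,\cO^s]\subset\cO^s$.
\item $\delta$, $\delta_x$ and $\delta_{xy}$ preserve $\cO^s$, $\cO^s_x$ and $\cO^s_{xy}$, respectively, and $\delta\cY\in\cO^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each factor changes $\cN$ by a fixed amount, and $\cN\le CN$. Part a) then follows from the standard bounds
\[ \|c^\sharp(e)\psi\|\le\|e\|\|(\cN+1)^{1/2}\psi\|,\qquad\|P^\sharp(\kappa)\psi\|\le C\|\kappa\|\|(\cN+1)\psi\| , \]
from $\int dy\,\|c_y\psi\|^2=\|\cN^{1/2}\psi\|^2$, and from
\[ \int dx\,\|c^*(\sigma_x)\psi\|^2\le\|\sigma\|_{\rm HS}^2\|\psi\|^2+\|\sigma\|_{\rm op}^2\|\cN^{1/2}\psi\|^2 . \]
For $\cO^s_{xy}$, bound $\ell_x$ uniformly in $x$ and use that the marginals of $\nu$ have density $\|V\|_1/2$. Part b) is checked on pairs of factors with the commutation relations.

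For c), write $\delta=\delta_0+i[\cQ,\cdot\,]$. Since $\mathsf x_t\ph=i\dot\ph$, we find, with $e_0=iM\ph-\dot\ph$,
\begin{equation}\label{eq:delta0}
\delta_0a_0=0,\qquad\delta_0\cN=0,\qquad\delta_0c_x=iM(x)c_x+\ph(x)c(e_0).
\end{equation}
Moreover,
\[ i[\cQ,a_0]=-iN^{-1}a_0^*P(\eta),\qquad i[\cQ,c_x]=-ic^*((q\eta)_x)a_0^2 , \]
where $q$ acts on the first variable of $\eta$. The claim follows from the Leibniz rule. The new coefficients arise from the old ones by time derivatives, by multiplication with $M$, and by contraction with $\ph$ or $q\eta$. These operations preserve the required bounds.
\end{proof}

We call a form $\cR$ on $\fQ$ \emph{controlled} if
\[ |\la\psi',\cR\psi\ra|+|\la\psi',(\delta\cR)\psi\ra|\le C\|\psi'\|_*\|\psi\|_* . \]
From now on, $\cR$ denotes a controlled form that may change from line to line.

\begin{lemma}\label{lm:comm}
Let $e:I\to\cS$ be smooth, and let $\kappa$ be a symmetric strong coefficient. Then
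\begin{equation}\label{eq:table}
\begin{aligned}
{}[\nabla b_x,a_0^\sharp]&\in N^{-1/2}\cO^0_x,&[Z_{xy},a_0^\sharp]&\in N^{-1/2}\cO^0_{xy},\\
[\nabla b_x,c^\sharp(e)]&\in\cO^0_x,&[Z_{xy},c^\sharp(e)]&\in\cO^0_{xy},\\
[\nabla b_x,P(\kappa)]&\in\cO^1_x,&[Z_{xy},P(\kappa)]&=0,\\
[\nabla b_x,P^*(\kappa)]&=2c^*(\nabla_x\kappa_x)+\cO^1_x,\quad&[Z_{xy},P^*(\kappa)]&=2N^{-1/2}\kappa(x,y)+\cO^1_{xy}.
\end{aligned}
\end{equation}
The elements of $\cO^2$ are controlled. So are the forms $\int dx\,\nabla b_x^*\cdot O_x$ and $\int d\nu\,Z_{xy}^*O_{xy}$ with $O_x\in\cO^1_x$ and $O_{xy}\in\cO^1_{xy}$, their adjoints, and the forms $\delta\cK$ and $\delta\cV$.
\end{lemma}
\begin{proof}
The left column of \eqref{eq:table} follows from $\nabla b_x=\nabla c_x+c^*(\sigma_x)a_0^2$ with $\sigma=\nabla_1k$. For example, $[\nabla b_x,a_0^*]=2N^{-1}c^*(\sigma_x)a_0$. The commutator with $P(\kappa)$ involves the composition of $\sigma$ and $\kappa$, which is a kernel coefficient. For the right column we use \eqref{eq:bZ}. The two less obvious entries are
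\[\begin{split}
[Z_{xy},a_0^*]&=N^{-1}\big(\ph(x)c_y+\ph(y)c_x\big)+2N^{-1/2}w_N(x-y)\ph(x)\ph(y)a_0,\\
[Z_{xy},P^*(\kappa)]&=2N^{-1/2}(q\otimes q\,\kappa)(x,y)\\
&\quad+2\big\{c^*((q\kappa)_x)\big(N^{-1/2}c_y+\ph(y)a_0\big)+(x\leftrightarrow y)\big\}.
\end{split}\]
Here $q\otimes q\,\kappa-\kappa$ is a sum of products of strong function coefficients.

By \eqref{eq:delta0} and $i\eta=\dot k-i(M(x)+M(y))k$, we have
\[\begin{split}
(\delta_0-iM(x))\nabla b_x&=i\nabla m(x)b_x+ic^*(\nabla_x\eta_x)a_0^2+\cO^1_x,\\
(\delta_0-iM(x)-iM(y))Z_{xy}&=iN^{-1/2}\eta(x,y)a_0^2+\cO^1_{xy}.
\end{split}\]
By \eqref{eq:table}, the commutator with $i\cQ$ cancels the two terms that contain $\eta$. Hence
\[ \delta_x\nabla b_x=i\nabla m(x)b_x+\cO^1_x,\qquad\delta_xb_x\in\cO^1_x,\qquad\delta_{xy}Z_{xy}\in\cO^1_{xy}. \]
Since $|\nabla m|^2\le C(1+\Vext)$, we also have $\int dx\,\|\nabla m(x)b_x\psi\|^2\le C\|\psi\|_*^2$. For any two fields, $\delta(A_x^*B_x)=(\delta_xA_x)^*B_x+A_x^*\delta_xB_x$, and likewise with $\delta_{xy}$. The remaining claims follow from these identities, Lemma \ref{lm:calc} and the Cauchy-Schwarz inequality.
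\end{proof}

For a kernel $\theta$ we set $J(\theta)=2\sqrt N\int d\nu\,\theta(x,y)Z_{xy}^*$. If $\theta$ is symmetric, \eqref{eq:bZ} gives
\begin{equation}\label{eq:Jf}
J(f_N\theta)=P^*(W_N\theta)+2\sqrt N\int dxdy\,(W_N\theta)(x,y)\bar\ph(y)c_x^*a_0^*+\la k,W_N\theta\ra a_0^{*2}.
\end{equation}
Here and below, functions such as $f_N$, $W_N$, $\omega\zeta_r$ and $u_r$ are evaluated at $x-y$ when they multiply a kernel. On kernels, $\Delta=\Delta_1+\Delta_2$. For symmetric $\kappa$, integration by parts and normal ordering give
\begin{equation}\label{eq:parts}
2\int dx\,\nabla b_x^*\cdot c^*(\nabla_x\kappa_x)=P^*(-\Delta\kappa)+\la k,-\Delta\kappa\ra a_0^{*2}+\cO^2 ,
\end{equation}
provided that $\nabla_1\kappa$ is an operator coefficient. Indeed, the remainder consists of the second quantization of the composition of $\nabla_1\kappa$ with $\nabla_1k$, and of a bounded number that comes from the projection $q$.

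\begin{lemma}\label{lm:dec}
On $L^2_s(\bR^{3N})$ we have $\cH=\cK+\cV+\cY+\lambda\Nren+R$, where $R\in\cO^2$ does not depend on $\lambda$. At $t=0$,
\begin{equation}\label{eq:H0}
\cH=\Htr-Ne_\GP+(\lambda+\mu)\Nren-\mu .
\end{equation}
\end{lemma}
\begin{proof}
Put $\theta=\ph\otimes\ph$ and $T=-\Delta+U$. By \eqref{eq:fields} and \eqref{eq:bZ},
\[\begin{split}
H_N&=\int dx\,\nabla c_x^*\cdot\nabla c_x+d\Gamma(qUq)+N\la\ph,T\ph\ra a_0^*a_0+\sqrt N\big(c^*(T\ph)a_0+\hc\big)\\
&\quad+\cV+\tfrac12\big(J(f_N\theta)a_0^2+\hc\big)+\tfrac N2\la\theta,W_Nf_N\theta\ra a_0^{*2}a_0^2 .
\end{split}\]
By Lemma \ref{lm:ker}, $-\Delta k-W_N\theta$ is a coefficient. The computation leading to \eqref{eq:parts} therefore gives
\[ \cK=\int dx\,\nabla c_x^*\cdot\nabla c_x+\tfrac12\big(P^*(W_N\theta)a_0^2+\hc\big)+\tfrac12\la k,W_N\theta\ra a_0^{*2}a_0^2+\cO^2 . \]
Subtract this from $H_N$ and use \eqref{eq:Jf}. The terms with $P^\sharp(W_N\theta)$ cancel. The coefficient of $a_0^{*2}a_0^2$ becomes
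\[ \tfrac N2\la\theta,W_Nf_N\theta\ra+\tfrac12\la k,W_N\theta\ra=\tfrac N2\la\theta,W_N\theta\ra . \]
We replace $W_N*|\ph|^2$ by $g|\ph|^2$, using Lemma \ref{lm:ker} d), and we insert $a_0^*a_0=1-\cN/N$. This yields
\[ H_N=Ne_U+\sqrt N\big(c^*(h_t\ph)a_0+\hc\big)+\cK+\cV+d\Gamma(qUq)+\cO^2 . \]
The first claim follows, because $d\Gamma(\mathsf x_t)=\sqrt N(c^*(h_t\ph)a_0+\hc)+\mu_t(N-\cN)$.

At $t=0$ we have $i\dot\ph=(\mu-m)\ph$. Hence $\mathsf x_0-qmq=\mu p-m$, $\eta=-2(\lambda+\mu)k$ and $e_U-\mu_0=e_\GP-\mu$. Inserting this into \eqref{eq:X} gives \eqref{eq:H0}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Since $\|k\|\le Cr_0^{1/2}$, we can fix $r_0$ such that $\|k\|\le1/2$ and
\begin{equation}\label{eq:Nren}
\|(\cN+1)^\beta(\Nren-\cN-1)\psi\|\le\tfrac12\|(\cN+1)^{\beta+1}\psi\|\qquad(\beta=\pm\tfrac12).
\end{equation}
The bounds on $\cH$ then follow from Lemma \ref{lm:dec} for large $\lambda$. By Lemmas \ref{lm:calc} and \ref{lm:comm}, $\delta\cH$ is controlled, so that $\pm\delta\cH\le C\cH$ and $\pm\delta^2\cH\le C\cH$. These lemmas hold for any value of $\lambda$ in the definition of $\delta$. Raising it by one changes $\delta$ by $-i[\Nren,\cdot\,]$. Therefore
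\begin{equation}\label{eq:HN}
|\la\psi',[\cH,\Nren]\psi\ra|\le C\|\psi'\|_*\|\psi\|_* .
\end{equation}

\emph{The initial state.} We first bound $E_N$ from above. At $t=0$ let $\psi=\exp(-\frac12P^*(k)a_0^2)\ph^{\otimes N}$, where the exponential is a finite sum. Then $c_x\psi=-c^*((qk)_x)a_0^2\psi$. This gives $\|\cN^{1/2}\psi\|\le\|k\|\|(\cN+1)^{1/2}\psi\|$, and thus $\|\cN^{1/2}\psi\|+\|\cY^{1/2}\psi\|\le C\|\psi\|$. It also gives
\[ c_xc_y\psi=-(q\otimes q\,k)(x,y)a_0^2\psi+c^*((qk)_x)c^*((qk)_y)a_0^4\psi . \]
Consequently $\nabla b_x\psi\in\cO^1_x\psi$ and $Z_{xy}\psi\in\cO^1_{xy}\psi$, and so $\|\psi\|_*\le C\|\psi\|$. By \eqref{eq:H0} and \eqref{eq:BSS}, we conclude that $|E_N-Ne_\GP|\le C$ and that
\[ \|\psi\|_*^2\le C\la\psi,(\Htr-E_N+1)\psi\ra\qquad\text{for all }\psi\in\fQ. \]
In particular, $\|\psi_N\|_*\le C$. Apply the same bound to $\Nren\psi_N$, and use the eigenvalue equation, \eqref{eq:H0} and \eqref{eq:HN}. We find
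\[ \|\Nren\psi_N\|_*^2\le C\la\Nren\psi_N,[\cH,\Nren]\psi_N\ra+C\|\Nren\psi_N\|^2\le C\|\Nren\psi_N\|_* . \]
In the last step we used $\|\Nren\psi_N\|^2\le\|\Nren^{1/2}\psi_N\|\|\Nren^{3/2}\psi_N\|$. By \eqref{eq:H0}, it follows that $\|\cH\psi_N\|_*\le C$.

\emph{Propagation.} The operators $G_t=\cU_t^*\cH\,\cU_t$ satisfy the assumptions of Lemma \ref{lm:Kis}, uniformly in $N$. If $\xi_t\in\fQ$ solves $i\dot\xi=G_t\xi$, then $\cU_t\xi_t$ solves the Schr\"odinger equation with generator $H_N$. Since $\fQ$ is dense in the form domain of $H_N$, it is the unique such solution. This proves the statement on $e^{-i(t-s)H_N}$ and the first two bounds in \eqref{eq:apriori}.

Finally, for $\psi=\psi_{N,t}$, the bound \eqref{eq:HN} gives
\[ \|\Nren\psi\|_*^2\le\la\Nren\psi,\Nren\cH\psi\ra+\la\Nren\psi,[\cH,\Nren]\psi\ra\le C\|\Nren\psi\|_*\big(\|\cH\psi\|_*+\|\psi\|_*\big). \]
By \eqref{eq:Nren}, $\|(\cN+1)^{3/2}\psi\|\le2\|\Nren\psi\|_*\le C$.
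\end{proof}

We record a consequence. By \eqref{eq:apriori}, the vector $\cU_t^*\psi_{N,t}$ is Lipschitz in the form norm of $G_t$, uniformly in $N$. Hence, for every controlled form $\cR$,
\begin{equation}\label{eq:Lip}
t\mapsto\la\cR\ra\ \text{ is bounded and Lipschitz on $I$, uniformly in $N$.}
\end{equation}

\section{The Contact Identity and the Equation of Motion}\label{sec:contact}

We call a smooth map $v:I\to\cS$ \emph{admissible} if the following bounds hold uniformly in the parameters on which $v$ depends:
\begin{enumerate}[({A}1)]
\item for every $j\ge0$ there is $n$ such that $(1+|x|^2)^{-n}\partial_t^jv$ is bounded in $H^{7/4}(\bR^3)$;
\item $v$ and $\dot v-imv$ are bounded in $L^2\cap L^\infty$.
\end{enumerate}
Every fixed smooth map $I\to\cS$ is admissible. So is the family $v_t=q_te^{itm}v$, where $v\in\cS$ and $\|v\|_{\Sigma^{7/4}}\le1$. Throughout this section, $C/N\le r\le r_0/2$.

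\begin{lemma}\label{lm:contact}
Let $v$ be admissible, let $e,e':I\to\cS$ be smooth, and let $\theta=\frac12(v\otimes e+e\otimes v)$. Let $\Xi=a_0^2$ or $\Xi=N^{-1/2}a_0c(e')$, and set $\cA(\theta)=P^*(\omega\zeta_r\theta)\,\Xi$. Then
\begin{equation}\label{eq:contact}
[\cH,\cA(\theta)]=\cA(-\Delta\theta)+\Big(J(\theta)-2g\sqrt Nc^*(ve\bar\ph)a_0^*-gP^*(u_r\theta)\Big)\Xi+r^{1/4}\cR ,
\end{equation}
where $\cR$ is controlled uniformly in $r$.
\end{lemma}
\begin{proof}
Put $\kappa=\omega\zeta_r\theta$ and $\cA=\cA(\theta)$. By Lemma \ref{lm:ker}, $r^{-1/2}\kappa$ is a strong coefficient. Lemma \ref{lm:calc} thus gives $[\cY+\lambda\Nren+R,\cA]\in r^{1/2}\cO^2$.

By \eqref{eq:table}, the commutators of $\nabla b_x$ and $Z_{xy}$ with $\Xi^\sharp$ lie in $N^{-1/2}\cO^0_x$ and $N^{-1/2}\cO^0_{xy}$. Therefore
\[\begin{aligned}
{}[\nabla b_x,\cA]&=2c^*(\nabla_x\kappa_x)\Xi+r^{1/2}\cO^1_x,&[\nabla b_x,\cA^*]&\in r^{1/2}\cO^1_x,\\
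[Z_{xy},\cA]&=2N^{-1/2}\kappa(x,y)\Xi+r^{1/2}\cO^1_{xy},\qquad&[Z_{xy},\cA^*]&\in r^{1/2}\cO^1_{xy}.
\end{aligned}\]
We use the identity $[B^*B,\cA]=B^*[B,\cA]-[B,\cA^*]^*B$ and Lemma \ref{lm:comm}. On the support of $\nu$ we have $\kappa=Nw_N\theta$, so
\[ [\cV,\cA]=J(w_N\theta)\,\Xi+r^{1/2}\cR . \]
For the kinetic term we apply \eqref{eq:parts} to $r^{-1/2}\kappa$ and obtain
\[ [\cK,\cA]=\big(P^*(-\Delta\kappa)+\la k,-\Delta\kappa\ra a_0^{*2}\big)\Xi+r^{1/2}\cR . \]
By Lemma \ref{lm:ker} b) and c), this equals
\[ \cA(-\Delta\theta)+\big(P^*(W_N\theta)+\la k,W_N\theta\ra a_0^{*2}-gP^*(u_r\theta)\big)\Xi+r^{1/4}\cR . \]
We add the two commutators and use \eqref{eq:Jf} together with $f_N+w_N=1$. By Lemma \ref{lm:ker} d), the function $\int dy\,(W_N\theta)(\cdot,y)\bar\ph(y)$ differs from $gve\bar\ph$ by $N^{-7/4}$ times a coefficient. This proves \eqref{eq:contact}.
\end{proof}

Now fix smooth $v,e,e':I\to\cS$. Then $\cA(\theta)$ and $\cA(\Delta\theta)$ lie in $r^{1/2}\cO^2$. By \eqref{eq:apriori},
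\[ |\la[\cH,\cA]\ra|\le\|\cH\psi_{N,t}\|\big(\|\cA\psi_{N,t}\|+\|\cA^*\psi_{N,t}\|\big)\le Cr^{1/2}. \]
Taking the expectation of \eqref{eq:contact}, we get for every $t\in I$
\begin{equation}\label{eq:star}
\la J(\theta)\Xi\ra=2g\sqrt N\la c^*(ve\bar\ph)a_0^*\Xi\ra+g\la P^*(u_r\theta)\Xi\ra+O(r^{1/4}).
\end{equation}

Next we compute the equation of motion of $\chi_{N,t}$. Let $\sD=\partial_t+i[H_N,\cdot\,]=\delta+i[\cH,\cdot\,]$ be the Heisenberg derivative, and set
\[ B(v)=\sqrt Na_0^*c(v),\qquad\wt B(v)=B(v)-a_0^{*2}P(\omega\zeta_r\,v\otimes\ph). \]
Thus $\la B(v)\ra=\la v,\chi_{N,t}\ra$. We also define
\[\begin{aligned}
J_1&=2\int d\nu\,Z_{xy}^*\,v(x)c_ya_0,&\qquad J_2&=2\int d\nu\,Z_{xy}^*\,\ph(x)\ph(y)a_0c(v),\\
J_3&=\frac2{\sqrt N}\int d\nu\,Z_{xy}^*\,\ph(x)c_yc(v),&\qquad J_4&=c^*(\Phi)c(v)-a_0^{*2}c(\Phi)c(v)-\la v,\Phi\ra(\cN+1).
\end{aligned}\]
In the following lemma, $c^\sharp(v)$ is allowed as a factor of degree one in $\cO^3$.

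\begin{lemma}\label{lm:eom}
Let $v$ be admissible with $v_t\perp\ph_t$. Then
\begin{equation}\label{eq:eom}
i\sD\wt B(v)=\wt B\big((h_t-i\partial_t)v\big)+gB(|\ph|^2v)+gB(\ph^2\bar v)^*+\cF(v),
\end{equation}
where
\begin{equation}\label{eq:cF}
\cF(v)=ga_0^{*2}P(u_r\,v\otimes\ph)+J_1^*-J_2-J_3+J_4+N^{-1/2}\cO^3+r^{1/4}\cR .
\end{equation}
The form $\cF(v)$ is controlled, with constant $C_r$. At time $t$ it depends only on $v_t$, and it is antilinear in $v_t$.
\end{lemma}
\begin{proof}
We have $B(v)=a^*(\ph)a(v)$. With $T=-\Delta+U$, equation \eqref{eq:GP} and the commutation relations give
\begin{gather*}
i\sD B(v)=a^*(\Phi)c(v)+a^*(\ph)a\big((T-i\partial_t)v\big)+I(\ph,v)-I(v,\ph)^*,\\
I(u,v)=a^*(u)\int dxdy\,V_N(x-y)\bar v(x)a_y^*a_xa_y .
\end{gather*}
Since $(h_t-i\partial_t)v\perp\ph$, the first two terms are equal to
\[ \la\ph,\Phi\ra B(v)+c^*(\Phi)c(v)+B\big((T-i\partial_t)v\big)-\la v,\Phi\ra(N-\cN). \]
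In $I(u,v)$ we insert $a_xa_y=Nf_N\ph(x)\ph(y)a_0^2+\sqrt NZ_{xy}$. The first part gives $a^*(u)a^*(\ph\,W_N*(\bar v\ph))a_0^2$. By Lemma \ref{lm:ker} d), we may replace $W_N*(\bar v\ph)$ by $g\bar v\ph$. Then we decompose the creation operators according to \eqref{eq:fields}, and we use $Na_0^{*2}a_0^2=N-2\cN-1+\cN(\cN+1)/N$. Up to terms in $N^{-1/2}\cO^3$, the result is
\[\begin{split}
I(\ph,v)&=\la v,\Phi\ra(N-2\cN-1)+gB(\ph^2\bar v)^*+\big(J(\theta)a_0^2\big)^*+J_1^*,\\
I(v,\ph)^*&=\la\ph,\Phi\ra B(v)+a_0^{*2}c(\Phi)c(v)+J_2+J_3 ,
\end{split}\]
where $\theta=\frac12(v\otimes\ph+\ph\otimes v)$. Altogether,
\begin{equation}\label{eq:DB}
\begin{split}
i\sD B(v)&=B\big((T-i\partial_t)v\big)+gB(\ph^2\bar v)^*+\big(J(\theta)a_0^2\big)^*\\&\quad+J_1^*-J_2-J_3+J_4+N^{-1/2}\cO^3 .
\end{split}
\end{equation}

Now take $\Xi=a_0^2$ in Lemma \ref{lm:contact}, so that $\wt B(v)=B(v)-\cA(\theta)^*$. Since $\delta\cA(\theta)=\cA(\dot\theta)+r^{1/2}\cO^2$, the lemma gives
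\[ i\sD\cA(\theta)=\cA\big((i\partial_t+\Delta)\theta\big)-J(\theta)a_0^2+2g\sqrt Nc^*(|\ph|^2v)a_0^*a_0^2+gP^*(u_r\theta)a_0^2+r^{1/4}\cR . \]
By \eqref{eq:GP}, the first term equals $-\cA\big((h_t-i\partial_t)v\otimes\ph\big)+r^{1/2}\cO^2$. The third equals $2gB(|\ph|^2v)^*+N^{-1/2}\cO^3$. Finally, $i\sD\wt B(v)=i\sD B(v)+(i\sD\cA(\theta))^*$. In this sum the singular term $(J(\theta)a_0^2)^*$ cancels, and we obtain \eqref{eq:eom} and \eqref{eq:cF}.

The derivative $\dot v$ enters both sides of \eqref{eq:eom} in the same way, so $\cF(v)$ depends only on $v_t$. It is antilinear because the other terms of \eqref{eq:eom} are.

It remains to check that $\cF(v)$ is controlled. By (A1) and Lemma \ref{lm:ker}, $v$ enters \eqref{eq:cF} only through coefficients, except in the factors $c^\sharp(v)$ and in the factor $v(x)$ of $J_1$. By (A2), these factors obey the bounds of Lemma \ref{lm:calc} a). So do their derivatives
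\[ \delta c(v)=c(\dot v-iMv)+\cO^1,\qquad\delta_xv(x)=(\dot v-iMv)(x). \]
The proof of Lemma \ref{lm:comm} therefore applies to all terms of \eqref{eq:cF}.
\end{proof}

\section{The Limit $N\to\infty$ and Proofs of Props.\ \ref{prop:cov} and \ref{prop:source}}\label{sec:limit}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
For $v\perp\ph_t$ consider the self-adjoint field
\[ \Lambda_t(v)=-i\big(a_0^*c(v)-c^*(v)a_0\big). \]
It is real-linear in $v$. By \eqref{eq:apriori}, $\|\Lambda_t(v)\psi_{N,t}\|\le C\|v\|$ and
\begin{equation}\label{eq:second}
\begin{split}
\la\Lambda_t(v)^2\ra&=\|v\|^2+2\la v,\gamma_{N,t}v\ra-2\Re\la v\otimes v,\alpha_{N,t}\ra+O(N^{-1}),\\
\la[\Lambda_t(v),\Lambda_t(v')]\ra&=2i\Im\la v,v'\ra+O(N^{-1}).
\end{split}
\end{equation}

\emph{Step 1: evolution of the fields.} Let $v_t\perp\ph_t$ be a Schwartz solution of \eqref{eq:lin}, and write $\Lambda=\Lambda_t(v_t)$. We claim that
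\begin{equation}\label{eq:Heis}
\Omega_t:=\Lambda_t(v_t)\psi_{N,t}-e^{-itH_N}\Lambda_0(v_0)\psi_N\quad\text{satisfies}\quad\|\Omega_t\|\le CN^{-1/4}.
\end{equation}
By \eqref{eq:table} and Lemma \ref{lm:calc}, the form $[\cH,\Lambda]$ is bounded with respect to $\|\cdot\|_*$. For $\psi=\psi_{N,t}$ we thus have
\[ \|\Lambda\psi\|_*^2\le\la\Lambda^2\psi,\cH\psi\ra+\la\Lambda\psi,[\cH,\Lambda]\psi\ra\le C+C\|\Lambda\psi\|_* . \]
Together with Proposition \ref{prop:apriori}, this shows that $\|\Omega_t\|_*\le C$.

Fix $r=r_0/2$ and set $\wt\Lambda=N^{-1/2}(-i\wt B(v)+\hc)$, which equals $\Lambda+N^{-1/2}\cO^2$. By \eqref{eq:eom},
\[ \sqrt N\,\sD\wt\Lambda=-\big(B((\cL_t-i\partial_t)v)+\hc\big)+\cR=\cR . \]
For $\psi'\in\fQ$ we integrate the $s$-derivative of $\la e^{-i(s-t)H_N}\psi',\wt\Lambda\,\psi_{N,s}\ra$ from $0$ to $t$. By Proposition \ref{prop:apriori}, this gives $|\la\psi',\Omega_t\ra|\le CN^{-1/2}\|\psi'\|_*$. The choice $\psi'=\Omega_t$ proves \eqref{eq:Heis}.

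\emph{Step 2: time zero.} We apply \eqref{eq:Heis} with $U=\Vext$. Then $\ph_t=e^{-i\mu t}\ph_\GP$ and $\Lambda_t(e^{-i\mu t}v)=\Lambda_0(v)$. By \eqref{eq:modes}, the solutions of \eqref{eq:lin} with data $s_j$ and $is_j'$ are
\[ e^{-i\mu t}\big(\cos(\eps_jt)s_j-i\sin(\eps_jt)s_j'\big),\qquad e^{-i\mu t}\big(\sin(\eps_jt)s_j+i\cos(\eps_jt)s_j'\big). \]
Hence $\beta_j=\Lambda_0(s_j)+i\Lambda_0(is_j')$ satisfies, for each $t\in\bR$,
\[ \big\|\big(e^{-it(\Htr-E_N)}-e^{i\eps_jt}\big)\beta_j\psi_N\big\|\to0 . \]
Choose $\varrho\in\cS(\bR)$ such that $\int dt\,\varrho(t)e^{-it\xi}$ vanishes for $\xi\ge0$ and equals one at $\xi=-\eps_j$. Integrate against $\varrho$ and use $\Htr\ge E_N$. By dominated convergence, $\beta_j\psi_N\to0$.

By \eqref{eq:second}, $\la[\beta_j,\beta_l^*]\ra\to4\delta_{jl}$. Let $v=\sum_j(\xi_js_j+i\xi_j's_j')$ be a finite sum with real $\xi_j,\xi_j'$. Then $\Lambda_0(v)=\frac12\sum_j(\xi_j+i\xi_j')\beta_j^*+\hc$, and so
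\[ \la\Lambda_0(v)^2\ra\to\sum_j(\xi_j^2+\xi_j'^2)=\sum_j\big[(\Im\la v,s_j\ra)^2+(\Im\la v,is_j'\ra)^2\big]. \]
Since $(s_j)$ and $(s_j')$ are dual Riesz bases, this extends to all $v\in q_0L^2$.

\emph{Step 3: weak convergence.} Return to the given $U$. Let $v\in q_t\cS$, and put $Y_j=\la v,y_j(t)\ra$ and $Z_j=\la v,z_j(t)\ra$. The flow of \eqref{eq:lin} preserves $\Im\la\cdot,\cdot\ra$. Steps 1 and 2 therefore give
\[ \la\Lambda_t(v)^2\ra\to\sum_j\big[(\Im Y_j)^2+(\Im Z_j)^2\big]. \]
The same invariance shows that
\[ \Im\la v,v'\ra=\sum_j\big(\Im\la v,y_j\ra\Im\la v',z_j\ra-\Im\la v,z_j\ra\Im\la v',y_j\ra\big) \]
on $q_tL^2$, since this holds at $t=0$. For $v'=iv$ it reads $\|v\|^2=\sum_j\Im(\bar Y_jZ_j)$. Applying \eqref{eq:second} to $v$ and to $iv$, we conclude that
\[ \la v,\gamma_{N,t}v\ra\to\frac14\sum_j|Y_j+iZ_j|^2,\qquad\Re\la v\otimes v,\alpha_{N,t}\ra\to\frac14\Re\sum_j(Y_j^2+Z_j^2). \]
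By polarization, $\gamma_{N,t}$ and $\alpha_{N,t}$ converge weakly to the forms \eqref{eq:gamma}.

\emph{Step 4: compactness.} By \eqref{eq:apriori}, $\tr(1+\Vext)\gamma_{N,t}\le C$. Moreover, for $|z|\le1$,
\[ \int dx\,\|(c_{x+z}-c_x)\psi_{N,t}\|^2\le2|z|^2\la\cK\ra+2\|k(\cdot+z,\cdot)-k\|^2\la\cN+1\ra\le C|z| , \]
where we used \eqref{eq:omega}. Let $\Pi_n$ be the projection onto the first $n$ Hermite functions. By the Kolmogorov-Riesz criterion,
\begin{equation}\label{eq:tight}
\lim_{n\to\infty}\sup_N\tr(1-\Pi_n)\gamma_{N,t}=0 .
\end{equation}
The Cauchy-Schwarz inequality gives $\|\alpha_{N,t}\|\le C$ and
\[ \|((1-\Pi_n)\otimes1)\alpha_{N,t}\|^2\le C\tr(1-\Pi_n)\gamma_{N,t}. \]
So both sequences are precompact in the stated norms, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:source}]
Take $\Xi=a_0^2$ and $e=\ph$ in \eqref{eq:star}, and compare two radii $r$ and $r'$. The left side and the first term on the right do not depend on the radius. Letting $N\to\infty$, we obtain for $v\in\cS$
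\begin{equation}\label{eq:Cauchy}
g\,\big|\la(u_r-u_{r'})\,v\otimes\ph,\alpha_t\ra\big|\le C(r^{1/4}+r'^{1/4}),
\end{equation}
where $C$ is bounded by a Schwartz seminorm of $v$. Hence the limit \eqref{eq:reg} exists.

We define $\wt\chi_N$ and $S_N$ by $\la v,\wt\chi_N\ra=\la\wt B(qv)\ra$ and $\la v,S_N\ra=\la\cF(qv)\ra$. Then
\[ d_N=q\int dy\,(\omega\zeta_r)(\cdot-y)\bar\ph(y)\alpha_N(\cdot,y),\qquad\|d_N\|\le\|\omega\zeta_r\|\,\|\ph\|_\infty\|\alpha_N\|\le Cr^{1/2}. \]
The other statements in a) are immediate from the definitions. The expectation of \eqref{eq:eom} is the projection of \eqref{eq:chiN} by $q$. The projection by $p$ follows from $\wt\chi_N\perp\ph$. Part b) follows from \eqref{eq:Lip} and Lemma \ref{lm:eom}, applied to the admissible family $q_te^{itm}v$ with $\|v\|_{\Sigma^{7/4}}\le1$.

For c) we take the limit in each term of \eqref{eq:cF}. By \eqref{eq:apriori}, the expectations of $J_3$ and of $N^{-1/2}\cO^3$ are $O(N^{-1/2})$. Proposition \ref{prop:cov} and \eqref{eq:Cauchy} give
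\[\begin{split}
\lim_N\,g\la a_0^{*2}P(u_r\,v\otimes\ph)\ra&=g\la v,\alpha^{\rm reg}\bar\ph\ra+O(r^{1/4}),\\
\lim_N\la J_4\ra&=\la v,\gamma\Phi-\alpha\bar\Phi-(1+\tr\gamma)\Phi\ra .
\end{split}\]

For $J_1$ and $J_2$ we use \eqref{eq:star} with $\Xi=N^{-1/2}a_0c(e')$. Its second term on the right is now bounded by $C_rN^{-1/2}$. Letting $N\to\infty$ and then sending the radius in \eqref{eq:star} to zero, we find for all $e,e',e''\in\cS$
\begin{equation}\label{eq:cubic}
\lim_N\Big\la2\int d\nu\,Z_{xy}^*\,e''(x)e(y)a_0c(e')\Big\ra=2g\la e',\gamma\,(e''e\bar\ph)\ra .
\end{equation}
In particular, $\la J_2\ra\to2\la v,\gamma\Phi\ra$.

In $J_1$ we expand $c_y=\sum_l\mathfrak e_l(y)c(\mathfrak e_l)$ in Hermite functions. The terms with $l>n$ contribute at most
\[ C\|v\|_\infty\la\cV\ra^{1/2}\big(\tr(1-\Pi_n)\gamma_{N,t}\big)^{1/2}. \]
By \eqref{eq:tight} and \eqref{eq:cubic},
\[ \lim_N\la J_1\ra=2g\sum_l\la\mathfrak e_l,\gamma\,(v\bar\ph\,\mathfrak e_l)\ra=2g\int v\bar\ph\rho . \]
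Thus $\la J_1^*\ra\to2g\la v,\rho\ph\ra$. The sum of these limits is $\la v,F_t\ra+O(r^{1/4})$, with $F_t$ as in \eqref{eq:F}.
\end{proof}

\appendix

\section{Properties of the One-Body Equations}\label{app:one}

We use the following standard facts on smooth potentials of at most quadratic growth; see \cite{Ca} for the evolution equations. The space $\Sigma^2$ consists of the $v\in H^2$ with $|x|^2v\in L^2$. For $s>0$, the space $\Sigma^s$ embeds continuously in $H^s$ and compactly in $L^2$, and $\bigcap_s\Sigma^s=\cS$. The group $e^{-it(-\Delta+U)}$ is bounded on each $\Sigma^s$, locally uniformly in $t$. By elliptic regularity, $\ph_\GP\in\cS$. The defocusing equation \eqref{eq:GP} has a global solution, and $t\mapsto\ph_t\in\cS$ is smooth.

The operator $\cL_t+\Delta-U$ is bounded on each $\Sigma^s$. Hence \eqref{eq:lin} has a real-linear propagator on each $\Sigma^s$, on $\cS$ and on $\cS'$. It maps $q_sL^2$ onto $q_tL^2$. On $q_tL^2$ the operator $\cL_t$ is symmetric with respect to $\Re\la\cdot,\cdot\ra$, so the flow preserves $\Im\la\cdot,\cdot\ra$ there.

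Since $|\nabla m|\le C(1+|x|)$ and $\Delta m$ is bounded, $e^{itm}$ is bounded on $\Sigma^2$, and $[\hext,m]$ maps $\Sigma^2$ to $L^2$. By duality and interpolation, $e^{itm}$ is bounded on $\Sigma^s$ for $|s|\le2$, and $[\hext,m]$ maps $\Sigma^s$ to $\Sigma^{s-2}$ for $0\le s\le2$.

The operators $L_\pm$ are strictly positive on $q_0L^2$ and have compact resolvents. Their inverses map $q_0\Sigma^s$ to $q_0\Sigma^{s+2}$. From $L_-^2\le E^2\le CL_-^2$ we get $L_-\le E\le CL_-$. Thus $L_-^{1/2}E^{-1/2}$ is bounded and has a bounded inverse. It follows that $(s_j)$ and $(s_j')$ are dual Riesz bases of $q_0L^2$. They satisfy
\begin{equation}\label{eq:modes}
L_+s_j=\eps_js_j',\qquad L_-s_j'=\eps_js_j ,
\end{equation}
and iterating \eqref{eq:modes} shows that $s_j,s_j'\in\cS$.

\section{Time-Dependent Quadratic Forms}\label{app:forms}

The next lemma is a quantitative version of a theorem of Kisy\'nski \cite{Ki}. We include a proof to exhibit the dependence of the constants.

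\begin{lemma}\label{lm:Kis}
Let $G_t\ge1$, $t\in I$, be self-adjoint operators with a common form domain $\fQ$. Assume that $G_t$ is $C^2$ as a bounded form on $\fQ$, with $\pm\dot G\le C_0G$ and $\pm\ddot G\le C_0G$. Write $\|\xi\|_t=\|G_t^{1/2}\xi\|$. Then, for $\xi_s\in\fQ$, the equation $i\dot\xi=G_t\xi$ has a unique solution in $C(I;\fQ)$. It satisfies
\[ \|\xi_t\|_t\le C\|\xi_s\|_s,\qquad\|G_t\xi_t\|_t\le C\|G_s\xi_s\|_s , \]
the second bound whenever its right side is finite. The constant $C$ depends only on $C_0$ and $I$.
\end{lemma}
\begin{proof}
Assume first that $G_t$ is bounded. The first estimate follows from $\partial_t\|\xi\|_t^2=\la\xi,\dot G\xi\ra$. Let $R=G^{-1}$. The operators $R\dot G$ and $\partial_t(R\dot G)$ are bounded by $C$ in the norm $\|\cdot\|_t$. The vector $\upsilon=G\xi+iR\dot G\xi$ satisfies
\[ i\dot\upsilon=G\upsilon-\partial_t(R\dot G)\xi+iR\dot G\,(G\xi). \]
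Hence $|\partial_t\|\upsilon\|_t^2|\le C(\|\upsilon\|_t^2+\|\xi\|_t^2)$, and Gronwall's lemma gives the second estimate.

In general we use $G^\eps=(R+\eps)^{-1}$ with $0<\eps<1$. Since $\pm\dot R\le CR$ and $\pm\ddot R\le CR$, these bounded operators satisfy the assumptions uniformly in $\eps$, except that the lower bound is $1/2$. Let $\xi_s\in D(G_s^{3/2})$. The corresponding solutions $\xi^\eps$ are uniformly Lipschitz in $t$, and $\xi^\eps=(R+\eps)G^\eps\xi^\eps$. A weak limit point therefore solves $i\dot\xi=G\xi$. It obeys both estimates, because $G^\eps$ increases to $G$ as $\eps\to0$. General data in $\fQ$ are treated by density. Uniqueness follows from the conservation of $\|\xi\|$.
\end{proof}

\section{Properties of the Scattering Kernel}\label{app:kern}

We recall from \cite[Appendix C]{LSSY} that $0\le f\le1$, that $f$ is radial, and that $\int Vf=g$. Thus $W_N\ge0$ is radial, supported in $|x|\le C/N$, and has integral $g$. Moreover $-2\Delta\omega=W_N$. By Newton's theorem, $\omega=\fa/|x|$ for $|x|\ge C/N$, and
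\begin{equation}\label{eq:omega}
0\le\omega\le\min(N,\fa/|x|),\qquad|\nabla\omega|\le\fa/|x|^2,\qquad\|\nabla\omega\|^2=\tfrac12\textstyle\int W_N\omega\le CN .
\end{equation}

\begin{lemma}\label{lm:ker}
Let $v$ satisfy \emph{(A1)}, and let $e:I\to\cS$ be smooth. Set $\theta=\frac12(v\otimes e+e\otimes v)$ and $\kappa=\omega\zeta_r\theta$, where $C/N\le r\le1$. The following statements hold uniformly in $r$.
\begin{enumerate}[a)]
\item $r^{-1/2}\kappa$ is a strong coefficient, and $r^{-1/2}\nabla_1\kappa$ is an operator coefficient. The kernel $\nabla_1k$ is singular.
\item $-\Delta\kappa=(W_N-gu_r)\theta-\omega\zeta_r\Delta\theta+r^{1/4}\kappa'$ for a kernel coefficient $\kappa'$.
\item If $2r\le r_0$, then $r^{-1}\la k,u_r\theta\ra$ and $r^{-1}\la k,\omega\zeta_r\Delta\theta\ra$ are coefficients.
\item $N^{7/4}\big(W_N*(ve)-g\,ve\big)$ is a coefficient.
\end{enumerate}
\end{lemma}
\begin{proof}
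All kernels are supported in $|x-y|\le2$. There, the rapid decay of $e$ absorbs polynomial weights and the growth allowed in (A1). Time derivatives of $v$ satisfy (A1) as well. We therefore ignore weights and time derivatives. We also use that $H^{7/4}\subset L^\infty$.

Part a) follows from $\|\omega\zeta_r\|_2\le Cr^{1/2}$, from $\|\nabla(\omega\zeta_r)\|_1\le Cr$, and from \eqref{eq:omega}.

For b), note that $-2\Delta(\omega\zeta_r)=W_N-gu_r$. Hence
\[ r^{1/4}\kappa'=-2\nabla(\omega\zeta_r)\cdot(\nabla_1-\nabla_2)\theta . \]
Since $\theta$ is symmetric and $\nabla v\in H^{3/4}$, the $L^2(dx)$-norm of $((\nabla_1-\nabla_2)\theta)(x,x-z)$ is at most $C|z|^{3/4}$. It follows that
\[ \|r^{1/4}\kappa'\|^2\le C\int_{|z|\le2r}dz\,|z|^{-5/2}\le Cr^{1/2}. \]

For c), we have
\[\begin{split}
\la k,u_r\theta\ra&=\int v\bar\ph\,\big((\fa u_r/|x|)*(\bar\ph e)\big),\\
\la k,\omega\zeta_r\Delta\theta\ra&=\int\Delta v\,\bar\ph\,\big((\omega^2\zeta_r)*(\bar\ph e)\big)+\int v\bar\ph\,\big((\omega^2\zeta_r)*(\bar\ph\Delta e)\big).
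\end{split}\]
The function $u_r/|x|$ is even and has integral zero, and $\int|x||u_r|\le Cr$. Also $\|\omega^2\zeta_r\|_1\le Cr$. So all three convolutions are $O(r)$ in $\cS$, and $\Delta$ can be moved off $v$ by integration by parts.

Finally, $W_N$ is even and supported in $|x|\le C/N$. Its Fourier transform, normalized to equal $g$ at the origin, therefore satisfies
\[ |\widehat W_N(\xi)-g|\le C\min(1,|\xi|^2/N^2)\le C(|\xi|/N)^{7/4}. \]
This proves d).
\end{proof}

\end{document}
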